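\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Products of Hankel and Toeplitz Operators]{Bounded and Compact Products of Hankel and Toeplitz Operators with Unbounded Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operator, Toeplitz operator, Hardy space, Sarason's product problem}
\subjclass[2020]{Primary 47B35; Secondary 30H10}

\begin{document}

\begin{abstract}
We determine when the product of two Hankel operators with square integrable symbols is bounded on the Hardy space, and when it is compact. This solves the Hankel form of Sarason's product problem. We also prove an exact Nehari theorem for such products, and characterize the boundedness and compactness of $H_fT_g$ for arbitrary $f,g\in L^2$.
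\end{abstract}

\maketitle

\section{Introduction}

We write $L^2$ for the Lebesgue space of the unit circle, $H^2$ for the Hardy space of the unit disk $\DD$, and $P_+$ for the orthogonal projection onto $H^2$. The coordinate function is $w$, and
$$k_z(w)=\frac{\sqrt{1-|z|^2}}{1-\bar zw},\qquad z\in\DD.$$
A symbol $f\in L^2$ gives a Toeplitz operator and a Hankel operator from $H^\infty$ to $H^2$:
$$T_fh=P_+(fh),\qquad H_fh=P_+J(fh),\qquad\text{where } Jh(w)=\bar wh(\bar w).$$
Their formal adjoints are $T_f^*=T_{\bar f}$ and $H_f^*=H_{f^*}$, with $f^*(w)=\overline{f(\bar w)}$. So every product of two Hankel operators can be written as $H_fH_g^*$. A product $AB$ of two of these operators is called bounded if the form $\la Bp,A^*q\ra$ is bounded on analytic polynomials. Unbounded operators are given norm $\infty$. The essential norm is $\|\cdot\|_e$, and $C$ stands for absolute constants.

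Boundedness of a single Hankel operator is described by the theorems of Nehari \cite{Neh} and Bonsall \cite{Bon}.

\begin{thm}\label{single}
For $f\in L^2$,
$$\|H_f\|=\min_{F\in f+H^2}\|F\|_\infty\qquad\text{and}\qquad \|H_f\|\le C\sup_{z\in\DD}\|H_fk_z\|.$$
\end{thm}

For products with bounded symbols the question is compactness. It was answered by Axler, Chang and Sarason \cite{ACS} and Volberg \cite{Vol}. We quote the form due to Zheng \cite{Zh}.

\begin{thm}\label{ACSV}
For $f,g\in L^\infty$, the product $H_fH_g^*$ is compact exactly when $\|H_fk_z\|\,\|H_gk_z\|\to0$ as $|z|\to1$.
\end{thm}

Chu \cite{Chu} found the corresponding criterion for $H_fT_g$, in terms of support sets, and Gu, Li and Ma \cite{GLM} treated block symbols.

With unbounded symbols a product can be bounded although its factors are not, and Sarason's product problem \cite{Sar} asks when this happens. For $T_uT_{\bar v}$ with $u,v\in H^2$ it is a two weight inequality for the Hilbert transform, which was characterized by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LSSU} and Lacey \cite{Lac}. The problem for Hankel products contains this one (Corollary \ref{Toep}). It also governs the multipliers of de Branges--Rovnyak spaces \cite{LS,MS}. The condition
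\begin{equation}\label{A2}
\sup_{z\in\DD}\|H_fk_z\|\,\|H_gk_z\|<\infty
\end{equation}
is necessary, and Zheng \cite{Zh} proved that an $L^{2+\varepsilon}$ version of it is sufficient. Nazarov's counterexample \cite{Naz} shows that \eqref{A2} itself is not sufficient (Remark \ref{Nazarov}). Pott, Reguera, Sawyer and Wick \cite{PRSW} treated dyadic models. We know of no earlier necessary and sufficient condition in the literature for $H_fH_g^*$ or for $H_fT_g$.

To apply $K=H_fH_g^*$ to a vector before knowing that $K$ is bounded, we use the Abel means
$$K_rh=\sum_{k\ge0}r^{2k}\la h,H_gw^k\ra H_fw^k,\qquad 0<r<1.$$
We let $Kh$ be the weak limit of $K_rh$ as $r\to1$, and put $\|Kh\|=\infty$ if there is no such limit. The same convention applies to $K^*$. When $K$ is bounded this is the usual meaning of $Kh$; see Section \ref{prelim}. Here is the main theorem.

\begin{thm}\label{main}
Let $f,g\in L^2$ and $K=H_fH_g^*$.
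\begin{enumerate}
\item $K$ is bounded if and only if there is $t\ge0$ such that, for all $z\in\DD$,
\begin{equation}\label{test}
\|KH_gk_z\|\le t\|H_gk_z\|,\qquad \|K^*H_fk_z\|\le t\|H_fk_z\|.
\end{equation}
The least such $t$ satisfies $t\le\|K\|\le Ct$.
\item $K$ is compact if and only if for every $t>0$ there is $L$ such that, for all $z\in\DD$,
\begin{equation}\label{etest}
\begin{aligned}
\|KH_gk_z\|&\le t\|H_gk_z\|+L\sqrt{1-|z|^2},\\
\|K^*H_fk_z\|&\le t\|H_fk_z\|+L\sqrt{1-|z|^2}.
\end{aligned}
\end{equation}
If $K$ is bounded and $t_e$ is the infimum of the $t>0$ for which such an $L$ exists, then $t_e\le\|K\|_e\le Ct_e$.
\end{enumerate}
\end{thm}

Nehari's half of Theorem \ref{single} also has a version for products, with no loss in the constant. For $F,G\in L^2$, let $\|FP_+\bar G\|$ be the norm on $L^2\times L^2$ of the form $\la P_+(\bar G\varphi),P_+(\bar F\psi)\ra$, where $\varphi,\psi\in L^\infty$. This is a two weight norm of $P_+$, and it depends only on $|F|$ and $|G|$.

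\begin{thm}\label{Nehari}
For $f,g\in L^2$,
$$\|H_fH_g^*\|=\min\big\{\|FP_+\bar G\|:\ F\in f+H^2,\ G\in g+H^2\big\}.$$
\end{thm}

This leads to the following result on mixed products. In it, $H_fT_gk_z$ is the power series with coefficients $\la T_gk_z,H_f^*w^j\ra$, and its norm is $\infty$ if it is not in $H^2$.

\begin{thm}\label{mixed}
Let $f,g\in L^2$. Then, with absolute constants,
$$\|H_fT_g\|\asymp\|H_fH_g^*\|+\sup_{z\in\DD}\|H_fT_gk_z\|.$$
When these quantities are finite,
$$\|H_fT_g\|_e\asymp\|H_fH_g^*\|_e+\limsup_{|z|\to1}\|H_fT_gk_z\|.$$
\end{thm}

Theorems \ref{main} and \ref{mixed} together answer the question of \cite{Chu} for all square integrable symbols. Section \ref{general} extends Theorem \ref{main} to finite sums of Hankel products.

\section{Preliminaries}\label{prelim}

We write $y\otimes x$ for the operator $h\mapsto\la h,x\ra y$, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $S$ for the shift on $H^2$. Thus $H_fS=S^*H_f=H_{wf}$.

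\begin{prop}\label{matrices}
Let $f,g\in L^2$, $a_i=\hat f(-i-1)$ and $b_j=\hat g(-j-1)$. For $i,j\in\ZZ$ put
$$K_{ij}=\sum_{k\ge0}a_{i+k}\bar b_{j+k},\qquad Z_{ij}=\sum_{k\ge0}a_{i+k}b_{j-1-k}.$$
Both matrices have norm $\|fP_+\bar g\|$ on $\ell^2(\ZZ)$. Their corners $i,j\ge0$ are the matrices of $H_fH_g^*$ and $H_fT_g$, and
$$K_{ij}-K_{i+1,j+1}=a_i\bar b_j,\qquad Z_{i,j+1}-Z_{i+1,j}=a_ib_j.$$
\end{prop}

\begin{proof}
By Parseval's formula,
$$K_{ij}=\la P_+(\bar gw^{-j-1}),P_+(\bar fw^{-i-1})\ra,\qquad Z_{ij}=\la P_+(gw^j),P_+(\bar fw^{-i-1})\ra.$$
Fej\'er means show that trigonometric polynomials suffice to compute $\|fP_+\bar g\|=\|fP_+g\|$. Also $H_f^*w^i=P_+(\bar fw^{-i-1})$ for $i\ge0$. The last two relations follow by subtraction.
\end{proof}

In particular a bounded $K=H_fH_g^*$ satisfies $K-S^*KS=H_f1\otimes H_g1$. More generally, let $V,W$ be contractions, let $K$ be bounded, and put $R=K-WKV^*$. Summation by parts gives
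\begin{equation}\label{Abel}
\Big\|\sum_{k\ge0}r^{2k}W^kRV^{*k}\Big\|=\Big\|K-(1-r^2)\sum_{k\ge1}r^{2k-2}W^kKV^{*k}\Big\|\le2\|K\|
\end{equation}
(compare \cite{LT}). So the Abel means of a bounded Hankel product are uniformly bounded. Their matrix entries converge to those of the product, hence they converge to it weakly.

Let $\phi_z(w)=(w-z)/(1-\bar zw)$; its inverse is $\phi_{-z}$. Multiplying out, we find for any operator $A$ that
\begin{equation}\label{Mob}
\begin{aligned}
A-\phi_z(W)A\phi_z(V)^*&=k_z(W)(A-WAV^*)k_z(V)^*,\\
1-\phi_z(V)^*\phi_z(V)&=k_z(V)^*(1-V^*V)k_z(V).
\end{aligned}
\end{equation}

We use the invariant Laplacian and its Green potential:
$$\Delta=(1-|z|^2)^2\partial\bar\partial,\qquad d\mu=\frac2\pi\log\frac1{|z|}\,\frac{dA(z)}{(1-|z|^2)^2},\qquad \cG\theta(z)=\int_\DD\theta\circ\phi_{-z}\,d\mu.$$
Here $dA$ is area measure. The following facts are standard consequences of Green's formula on the disks $|z|<r$.

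\begin{lem}\label{Green}
Let $u$ and $\theta$ be smooth on $\DD$.
\begin{enumerate}
\item If $u\ge0$ and $\Delta u\le0$, then $\cG(-\Delta u)\le u$. In particular $\int(-\Delta u)\,d\mu\le u(0)$.
\item If $\Delta u\in L^1(\mu)$ and the mean of $u$ over $|z|=r$ tends to $0$ as $r\to1$, then $u(0)=\int(-\Delta u)\,d\mu$.
\item If $\theta\ge0$ and $\cG\theta$ is finite, then $\cG\theta$ is smooth and $-\Delta\cG\theta=\theta$.
\end{enumerate}
\end{lem}

\section{Proofs of Theorems \ref{Nehari} and \ref{mixed}}

We extend matrices one row at a time, as in Parrott's proof of Nehari's theorem \cite{Par}. Related lifting theorems appear in \cite{TV,FFK}. Parrott's theorem says the following. Let $N$ be a closed subspace of a Hilbert space and let $\Pi$ be an orthogonal projection in a second Hilbert space. If the restriction $A|_N$ and the product $\Pi A$ are prescribed compatibly, each with norm at most $c$, then they come from an operator $A$ of norm at most $c$.

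\begin{lem}\label{lift}
Let $a,b\in\ell^2(\ZZ_+)$ be nonzero. Let $A=(A_{ij})_{i,j\ge0}$ be a bounded matrix satisfying one of the relations
$$\text{\rm(i)}\ \ A_{ij}-A_{i+1,j+1}=a_ib_j,\qquad\qquad\text{\rm(ii)}\ \ A_{i,j+1}-A_{i+1,j}=a_ib_j.$$
Then $a,b$ extend to elements of $\ell^2(\ZZ)$, and $A$ extends to a matrix on $\ZZ\times\ZZ$ of the same norm, so that the relation holds for all $i,j\in\ZZ$.
\end{lem}

\begin{proof}
Let $\sigma$ be the forward shift on the domain of $A$, and let $N=\{x:\sum b_jx_j=0\}$. We look for a matrix $A'$ with rows $i\ge-1$, whose rows $i\ge0$ are those of $A$. For $x\in N$ and $i\ge-1$ we prescribe
$$(A'x)_i=(A\sigma x)_{i+1}\ \text{ in case (i)},\qquad (A'\sigma x)_i=(Ax)_{i+1}\ \text{ in case (ii)}.$$
Since $\sigma$ is an isometry, this defines $A'$ on $N$, respectively $\sigma N$, with norm at most $\|A\|$. By the assumed relation it agrees with $A$ in the rows $i\ge0$. Parrott's theorem gives $A'$ with $\|A'\|=\|A\|$. For $i=-1$, the difference of the two sides of the prescribed identity is a functional of $x$ vanishing on $N$. It is therefore $a_{-1}\sum b_jx_j$ for some number $a_{-1}$, and the relation holds for $i=-1$.

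Repeat this step to add all the negative rows. The relation gives $\|a\|\,\|b\|\le2\|A\|$ at every stage, so $a\in\ell^2(\ZZ)$. The transposed matrix satisfies a relation of the same type. The same argument, with the bilateral shift as $\sigma$, then adds the negative columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nehari}]
For $F\in f+H^2$ and $G\in g+H^2$ we have $H_fH_g^*=H_FH_G^*$. So $\|H_fH_g^*\|\le\|FP_+\bar G\|$ by Proposition \ref{matrices}.

Suppose that $H_fH_g^*$ is bounded. If $f\in H^2$, take $F=0$, and if $g\in H^2$, take $G=0$. Otherwise apply case (i) of Lemma \ref{lift} to the matrix $A$ of $H_fH_g^*$ and the sequences $(a_i)_{i\ge0}$, $(\bar b_j)_{j\ge0}$. With the extended sequences, define $F\in f+H^2$ and $G\in g+H^2$ by
\begin{equation}\label{FG}
\hat F(-i-1)=a_i,\qquad \hat G(-j-1)=b_j\qquad(i,j\in\ZZ).
\end{equation}
We have $A_{ij}=\sum_{0\le k<m}a_{i+k}\bar b_{j+k}+A_{i+m,j+m}$. For large $m$ the last term is an entry of the original matrix, and it tends to $0$ by the Cauchy--Schwarz inequality. Proposition \ref{matrices} now gives $\|FP_+\bar G\|=\|A\|=\|H_fH_g^*\|$.
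\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Put $K=H_fH_g^*$ and $Z=H_fT_g$. We first show that
\begin{equation}\label{KZ}
\|K\|\le2\|Z\|.
\end{equation}
We may assume that $Z$ is bounded and $f,g\notin H^2$. Apply case (ii) of Lemma \ref{lift} to the matrix $A$ of $Z$, and define $F,G$ by \eqref{FG}. The matrices
$$\sum_{0\le k<m}a_{i+k}b_{j-1-k}=A_{ij}-A_{i+m,j-m}$$
have norm at most $2\|Z\|$. Letting $m\to\infty$ gives $\|FP_+\bar G\|\le2\|Z\|$, and \eqref{KZ} follows.

Conversely, suppose that $\|K\|$ and $\sup_z\|Zk_z\|$ are finite. Choose $F,G$ attaining the minimum in Theorem \ref{Nehari}. Then $\|H_fT_G\|=\|H_FT_G\|\le\|K\|$ by Proposition \ref{matrices}. Since $g-G\in H^2$, the same proposition shows that $Z-H_fT_G$ has a Hankel matrix. Its first column is square summable, so Theorem \ref{single} applies to it. We obtain
\begin{equation}\label{ZK}
\|Z\|\le C\big(\|K\|+\sup_z\|Zk_z\|\big).
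\end{equation}
This proves the first assertion.

Replacing $f$ by $w^mf$ replaces $K$ and $Z$ by $S^{*m}K$ and $S^{*m}Z$, whose norms tend to $\|K\|_e$ and $\|Z\|_e$. Moreover $\|S^{*m}Zk_z\|$ is at most $\|Zk_z\|$, and it tends to $0$ uniformly on compact subsets of $\DD$. So \eqref{KZ} and \eqref{ZK} yield
$$\|K\|_e\le2\|Z\|_e,\qquad \|Z\|_e\le C\big(\|K\|_e+\limsup_{|z|\to1}\|Zk_z\|\big).$$
Finally $\limsup\|Zk_z\|\le\|Z\|_e$, because $k_z\to0$ weakly.
\end{proof}

\section{Contractions and Local Estimates}

Theorem \ref{main} will be deduced from a statement about two arbitrary contractions. We use this generality in the compactness criterion, where an auxiliary weighted shift is added to $S^*$.

Let $V$ and $W$ be contractions on Hilbert spaces $\cH$ and $\cH'$. Let $u_1,\dots,u_n\in\cH$ and $v_1,\dots,v_n\in\cH'$, with linear spans $E$ and $E'$. Put
$$R=\sum_{l=1}^nv_l\otimes u_l,\qquad K_r=\sum_{k\ge0}r^{2k}W^kRV^{*k}.$$
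For $x\in\cH$ and $y\in\cH'$ write
$$x_z=k_z(V)x,\qquad y_z=k_z(W)y,\qquad E_z=k_z(V)E,\qquad E'_z=k_z(W)E'.$$
As before, $Kx$ and $K^*y$ denote the weak limits of $K_rx$ and $K_r^*y$. Constants $C_n$ depend only on $n$.

\begin{thm}\label{abstract}
Suppose that $K$ is defined on every $E_z$, that $K^*$ is defined on every $E'_z$, and that
$$\tau(z)=\max\big(\|K|_{E_z}\|,\ \|K^*|_{E'_z}\|\big)$$
is bounded on $\DD$. Then $K_r$ converges weakly to a bounded operator $K$, and
$$\|K\|\le C_n\sup_{z\in\DD}\tau(z),\qquad \|K\|_e\le C_n\limsup_{|z|\to1}\tau(z).$$
\end{thm}

For $n=1$ and unitary $V,W$, the norm estimate is a form of the theorem of \cite{LSSU,Lac}, with kernels in place of intervals. We do not use that theorem. Our proof splits $K$ into two paraproducts and a diagonal part, on the model of the dyadic argument of Nazarov, Treil and Volberg \cite{NTV}. Here the splitting comes from Green's formula, and a Hilbert--Schmidt identity controls the failure of $V$ and $W$ to be isometries.

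Until Theorem \ref{abstract} is proved we assume its hypotheses. Let $\cH_0$ be the linear span of the spaces $V^kE$, $k\ge0$, and define $\cH'_0$ likewise. Since $K_r$ vanishes on $\cH_0^\perp$ and has range in the closure of $\cH_0'$, we may assume that $\cH_0$ and $\cH'_0$ are dense.

Let $P_z$ be the orthogonal projection onto $E_z$, and put
\begin{gather*}
Q_z=1-P_z,\qquad V_z=\phi_z(V),\qquad W_z=\phi_z(W),\qquad D_z=(1-V_z^*V_z)^{1/2},\\
M_z=1-V_z^*Q_zV_z=D_z^2+V_z^*P_zV_z,\\
\Omega_z=M_z+V_zP_zV_z^*,\qquad \nabla_z=\Omega_z^{1/2}Q_z.
\end{gather*}
Primes mark the same objects built from $W$ and $E'$. The subscript on these operators is omitted when $z=0$. Note that $0\le M_z\le1$, and that
\begin{equation}\label{grad}
\|\nabla_zx\|^2=\|D_zx\|^2+\|P_zV_zx\|^2+\|P_zV_z^*x\|^2\qquad(x\perp E_z).
\end{equation}
With the positive definite operator $a(z)=Pk_z(V)^*k_z(V)|_E$ we have
\begin{equation}\label{proj}
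P_z=k_z(V)a(z)^{-1}Pk_z(V)^*.
\end{equation}

The first lemma provides domains on which we can compute freely, and bounds the defect terms.

\begin{lem}\label{domain}
There are continuously embedded Banach spaces $\cX\subset\cH$ and $\cX'\subset\cH'$, containing $E$ and $E'$, with the following properties.
\begin{enumerate}
\item $V$ and $V^*$ act boundedly on $\cX$ with spectral radius at most $1$, and each $D_z$ maps $\cH$ boundedly into $\cX$. The same holds for $W$, $W^*$, $D'_z$ and $\cX'$.
\item $K:\cX\to\cH'$ and $K^*:\cX'\to\cH$ are defined and bounded. On these spaces
$$\la Kx,y\ra=\la x,K^*y\ra,\qquad K-WKV^*=R,\qquad K^*-VK^*W^*=R^*.$$
\item The operators $KD_z$, $K^*D'_z$ and $P'_zW_zKV_z^*P_z$ have Hilbert--Schmidt norm at most $\sqrt n\,\tau(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a Hilbert--Schmidt operator with $A-WAV^*=P'(A-WAV^*)P$. Then $A$ and $WAV^*$ differ in only one block, so
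\begin{equation}\label{HS}
\begin{aligned}
\|P'AP\|_2^2-\|P'WAV^*P\|_2^2&=\|A\|_2^2-\|WAV^*\|_2^2\\
&\ge\max\big(\|AD\|_2^2,\ \|D'A\|_2^2\big).
\end{aligned}
\end{equation}
The inequality holds because $\|A\|_2^2=\|AV^*\|_2^2+\|AD\|_2^2=\|WA\|_2^2+\|D'A\|_2^2$. This reasoning is valid for any two contractions and any two orthogonal projections.

The operator $K_r$ is Hilbert--Schmidt and $K_r-r^2WK_rV^*=R$. Apply \eqref{HS} to $K_r$, $rV$, $rW$. Since $P'K_rP$ stays bounded, so do $K_r(1-r^2V^*V)^{1/2}$ and $(1-r^2W^*W)^{1/2}K_r$. Hence $K_rD$ stays bounded, and the operators
\begin{align*}
K_rV-WK_r&=RV-WK_r(1-r^2V^*V),\\
K_rV^*-W^*K_r&=(1-r^2W^*W)K_rV^*-W^*R
\end{align*}
have norm at most some $c$ independent of $r$.

Let $\cX$ consist of the $x$ for which $\|x\|+\sup_r\|K_rx\|$ is finite, with this norm. It is a Banach space containing $E$. The operators $V^k$ and $V^{*k}$ have norm at most $1+ck$ on $\cX$, and $D:\cH\to\cX$ is bounded. By \eqref{Mob} and polar decomposition, each of $D_z$ and $k_z(V)^*D$ is the other multiplied on the right by a partial isometry. This proves (1), with $\cX'$ defined symmetrically. It follows that $k_z(V)$, $V_z$ and their adjoints are smooth functions of $z$ as operators on $\cX$. By \eqref{proj}, $P_z$ is smooth as an operator from $\cH$ to $\cX$.

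If $x\in\cX$, then $K_rx$ is bounded, and $\la K_rx,y\ra=\la x,K_r^*y\ra$ converges for $y\in E'_z$. The spaces $E'_z$ span a dense subspace, so $K_rx$ converges weakly. Passing to the limit gives (2).

By \eqref{Mob}, we may also apply \eqref{HS} to $K_r$, the contractions $\phi_z(rV)$, $\phi_z(rW)$, and the projections $P_{rz}$, $P'_{rz}$. Since $1-r^2V^*V\ge D^2$ and $1-r^2W^*W\ge D'^2$, the Hilbert--Schmidt norms of
$$K_rk_z(rV)^*D,\qquad K_r^*k_z(rW)^*D',\qquad P'_{rz}\phi_z(rW)K_r\phi_z(rV)^*P_{rz}$$
are at most $\|P'_{rz}K_rP_{rz}\|_2$. The maps $K_r:\cX\to\cH'$ and $K_r^*:\cX'\to\cH$ are uniformly bounded. So as $r\to1$ these three operators converge weakly to $Kk_z(V)^*D$, $K^*k_z(W)^*D'$ and $P'_zW_zKV_z^*P_z$, while the bound tends to $\|P'_zKP_z\|_2\le\sqrt n\,\tau(z)$. This proves (3).
\end{proof}

\begin{rem}[Change of base point]\label{base}
Fix $z\in\DD$, and replace $V,W,E,E',R,x,y$ by
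$$V_z,\quad W_z,\quad E_z,\quad E'_z,\quad k_z(W)Rk_z(V)^*,\quad x_z,\quad y_z,$$
keeping $K,K^*,\cX,\cX'$. If $\lambda=\phi_{-z}(\zeta)$, then $(k_\zeta\circ\phi_z)k_z$ and $\phi_\zeta\circ\phi_z$ are unimodular multiples of $k_\lambda$ and $\phi_\lambda$. So the new $P_\zeta,D_\zeta,M_\zeta,\nabla_\zeta,\tau(\zeta)$ are the old ones at $\lambda$. The same is true of each of the pairs $(x_\zeta,y_\zeta)$ and $(V_\zeta,W_\zeta)$, up to a unimodular factor common to the pair. By \eqref{Mob} and the spectral mapping theorem, the conclusions of Lemma \ref{domain} hold for the new data. They are all that the remaining lemmas use about $K$. Since $\Delta$ is M\"obius invariant, identities for Laplacians need only be checked at the origin.
\end{rem}

The next lemma is a Littlewood--Paley formula. For $V=S$ and $E$ the constants, $\|\nabla_zx_z\|=(1-|z|^2)|x'(z)|$, and it is the classical one.

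\begin{lem}\label{LP}
Let $x\in\cH$.
\begin{enumerate}
\item If $x\perp E$, then up to terms in $z^2$, $\bar z^2$ and $O(|z|^3)$,
$$Q_zx_z=x-zPV^*x+\bar zQVx+|z|^2\big(Mx-Q\Omega x-\tfrac12x\big).$$
If also $x\in\cX$, the expansion holds in $\cX$.
\item $\|x_z\|^2$ is superharmonic, and $-\Delta\|Q_zx_z\|^2=\|\nabla_zx_z\|^2$.
\item If $x\in\cH_0$, then $\|Q_zx_z\|\to0$ as $|z|\to1$.
\item $\int\|\nabla_zx_z\|^2\,d\mu(z)=\|Qx\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) To the stated order, $k_z(V)=1+\bar zV-\frac12|z|^2$. Write $Q_zx_z=k_z(V)(x-\alpha(z))$ with $\alpha(z)=z\alpha_1+\bar z\alpha_2+|z|^2\alpha_3\in E$. Orthogonality to $E_z$ means, to the same order, that
$$P(1+zV^*)(1+\bar zV)(x-\alpha(z))=0.$$
Thus $\alpha_1=PV^*x$, $\alpha_2=PVx$, and $\alpha_3=P(V^*QV-VPV^*)x=-P\Omega x$. The coefficient of $|z|^2$ in $Q_zx_z$ is $-\frac12x-VPV^*x+P\Omega x$, which equals $Mx-Q\Omega x-\frac12x$.

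(2) By Remark \ref{base} we may work at $z=0$. There $\Delta\|x_z\|^2=\|Vx\|^2-\|x\|^2\le0$. For the second claim we may assume $x\perp E$, since $Q_zx_z$ depends only on $Qx$. By (1), the coefficient of $|z|^2$ in $\|Q_zx_z\|^2$ is
$$\|PV^*x\|^2+\|QVx\|^2+2\la(M-\Omega)x,x\ra-\|x\|^2=-\la\Omega x,x\ra.$$

(3) Let $x=p(V)e$ with $p$ a polynomial and $e\in E$. By von Neumann's inequality,
$$\|Q_zx_z\|\le\|k_z(V)(p(V)-p(z))e\|\le\sqrt{1-|z|^2}\,\|p'\|_\infty\|e\|.$$

(4) By Lemma \ref{Green}(1), the integral is at most $\|Qx\|^2$ for every $x$. By (3) and Lemma \ref{Green}(2), equality holds on $\cH_0$. By density it holds on $\cH$.
\end{proof}

We also need a Carleson embedding lemma. Its scalar case is Uchiyama's lemma (see \cite{PTW}). The parameter $s$ and the polynomial extrapolation in the proof are taken from Culiuc and Treil \cite{CT}, who credit the use of a parameter to Nazarov.

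\begin{lem}\label{Carleson}
Let $\Theta(z)$ be a smooth function whose values are nonnegative operators on $E$. Suppose that $\Phi=\cG\Theta$ satisfies $\la\Phi(z)e,e\ra\le\|e_z\|^2$ for all $z\in\DD$ and $e\in E$. For $x\in\cH$, define $\alpha(z)\in E$ by $P_zx_z=k_z(V)\alpha(z)$. Then
$$\int\la\Theta\alpha,\alpha\ra\,d\mu\le C_n\|x\|^2.$$
\end{lem}

\begin{proof}
For $0<s\le1$ put
$$u_s(z)=\min_{e\in E}\big\{\|k_z(V)(x-e)\|^2+s\la\Phi(z)e,e\ra\big\}.$$
The minimum is attained at $\alpha_s=(1+sa^{-1}\Phi)^{-1}\alpha$. So $u_s$ is smooth and nonnegative, and $u_s(0)\le\|x\|^2$. Freeze $e=\alpha_s(z_0)$ in the braces. The resulting function of $z$ dominates $u_s$ and equals it at $z_0$, so its Laplacian at $z_0$ is at least that of $u_s$. By Lemmas \ref{LP}(2) and \ref{Green}(3), this gives $-\Delta u_s\ge s\la\Theta\alpha_s,\alpha_s\ra$. Hence
$$\int\la\Theta\alpha_s,\alpha_s\ra\,d\mu\le\|x\|^2/s.$$
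For fixed $z$, the function $p(s)=\det(1+sa^{-1}\Phi)\,\alpha_s$ is a polynomial of degree less than $n$. Therefore
$$\alpha=p(0)=\sum_{j=1}^n(-1)^{j-1}\binom nj\,p(j/n).$$
The determinants lie between $1$ and $2^n$, because $0\le\Phi\le a$. Minkowski's inequality gives the result with $C_n=n16^n$.
\end{proof}

This lemma involves only the pair $(V,E)$. Apply it with $V=S$ and $E$ the constants, one coordinate at a time. For smooth $\theta\ge0$ and any Hilbert space valued analytic or antianalytic function $\xi$, we get
\begin{equation}\label{Uch}
\int\|\xi\|^2\theta\,d\mu\le C\,\sup_\DD\cG\theta\cdot\sup_{r<1}\int_0^{2\pi}\|\xi(re^{is})\|^2\frac{ds}{2\pi}.
\end{equation}

\section{Proof of the Main Theorem}

The proof rests on two identities. Put
$$U_z=Q'_zk_z(W)WKD,\qquad \xi_x(z)=\bar zD(1-\bar zV)^{-1}x.$$
The function $\xi_x$ is antianalytic. The means of $\|\xi_x\|^2$ over the circles $|z|=r$ are at most
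$$\sum_{k\ge0}\|DV^kx\|^2=\sum_{k\ge0}\big(\|V^kx\|^2-\|V^{k+1}x\|^2\big)\le\|x\|^2.$$

\begin{lem}\label{commute}
We have $\|U_z\|_2\le\sqrt n\,\tau(z)$, and for $x\in\cX$,
$$Q'_zKx_z=Q'_z(Kx)_z-U_z\xi_x(z).$$
\end{lem}

\begin{proof}
From $K=WKV^*+R$ we get $(W-z)K=WK(1-zV^*)-zR$. Since $Q'_zk_z(W)R=0$, it follows that $U_z=Q'_zW_zKk_z(V)^*D$. Lemma \ref{domain}(3) gives the bound. Next,
$$Kx_z-(Kx)_z=\bar z\,k_z(W)(KV-WK)(1-\bar zV)^{-1}x,$$
and $KV-WK=RV-WKD^2$. Apply $Q'_z$.
\end{proof}

Define
$$\Pi_zx=\nabla'_z\big(KP_zx_z+U_z\xi_x(z)\big),$$
and define $\Pi'_zy$ symmetrically, using $K^*$. For $x\in\cX$ and $y\in\cX'$, write $x^\circ=Q_zx_z$ and $y^\circ=Q'_zy_z$, and put
\begin{align*}
d_z(x,y)&=\la KM_zx^\circ,M'_zy^\circ\ra+\la KP_zV_z^*x^\circ,P'_zW_z^*y^\circ\ra,\\
B_z(x,y)&=\la\Pi_zx,\nabla'_zy_z\ra+\la\nabla_zx_z,\Pi'_zy\ra+d_z(x,y).
\end{align*}

\begin{lem}\label{Laplace}
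For $x\in\cX$ and $y\in\cX'$, the function $\Lambda(z)=\la KQ_zx_z,Q'_zy_z\ra$ satisfies
$$-\Delta\Lambda=\la\nabla'_z(Kx)_z,\nabla'_zy_z\ra+\la\nabla_zx_z,\nabla_z(K^*y)_z\ra-B_z(x,y).$$
\end{lem}

\begin{proof}
By Lemma \ref{commute}, $\nabla'_zKx^\circ=\nabla'_z(Kx)_z-\Pi_zx$, and symmetrically for $K^*$. So the assertion is
$$-\Delta\Lambda=\la\nabla'_zKx^\circ,\nabla'_zy^\circ\ra+\la\nabla_zx^\circ,\nabla_zK^*y^\circ\ra-d_z(x,y).$$
By Remark \ref{base} it suffices to check this at $z=0$, and we may assume $x\perp E$ and $y\perp E'$. Lemma \ref{LP}(1) gives
\begin{align*}
\Delta\Lambda(0)={}&\la K(M-Q\Omega)x,y\ra+\la Kx,(M'-Q'\Omega')y\ra-\la Kx,y\ra\\
&+\la KPV^*x,P'W^*y\ra+\la KQVx,Q'Wy\ra.
\end{align*}
Since $KQ=WKV^*Q$, the last term equals
$$\la KV^*QVx,W^*Q'Wy\ra=\la K(1-M)x,(1-M')y\ra.$$
After cancellation,
$$\Delta\Lambda(0)=-\la KQ\Omega x,y\ra-\la Kx,Q'\Omega'y\ra+d_0(x,y),$$
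which is the required identity.
\end{proof}

We estimate $B_z$ with a cutoff, so as to treat the norm and the essential norm together.

\begin{lem}\label{estimate}
Let $O$ be an open disk with closure in $\DD$, or the empty set. Let $\chi:\DD\to[0,1]$ be smooth and vanish on $O$. If $t>0$ and $\tau\le t$ outside $O$, then
$$\int\chi\,|B_z(x,y)|\,d\mu\le C_nt\,\|x\|\,\|y\|\qquad(x\in\cX,\ y\in\cX').$$
\end{lem}

\begin{proof}
\emph{The diagonal term.} We have
\begin{align*}
\la KM_zx^\circ,M'_zy^\circ\ra={}&\la(KD_z)D_zx^\circ,M'_zy^\circ\ra+\la V_z^*P_zV_zx^\circ,(K^*D'_z)D'_zy^\circ\ra\\
&+\la(P'_zW_zKV_z^*P_z)P_zV_zx^\circ,P'_zW_zy^\circ\ra.
\end{align*}
Also $\|M'_zy^\circ\|\le\|\nabla'_zy_z\|$ and $\|KP_z\|\le\tau(z)$. By Lemma \ref{domain}(3) and \eqref{grad},
$$|d_z(x,y)|\le4\sqrt n\,\tau(z)\,\|\nabla_zx_z\|\,\|\nabla'_zy_z\|.$$
In view of Lemma \ref{LP}(4), the Cauchy--Schwarz inequality and symmetry, it remains to prove that $\int\chi\|\Pi_zx\|^2d\mu\le C_nt^2\|x\|^2$. We treat the two parts of $\Pi_z$ in turn.

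\emph{The term with $U_z$.} Lemma \ref{LP}(2), applied to the columns of the Hilbert--Schmidt operator $WKD$, gives $-\Delta\|U_z\|_2^2=\|\nabla'_zU_z\|_2^2$. Put $\theta=\chi\|\nabla'_zU_z\|_2^2$. By Lemma \ref{Green}(1),
$$\cG\theta(z)\le\|U_z\|_2^2\le n\tau(z)^2.$$
So $\cG\theta\le nt^2$ outside $O$. The same bound holds in $O$, where $\cG\theta$ is harmonic. By \eqref{Uch},
\begin{equation}\label{Uterm}
\int\chi\,\|\nabla'_zU_z\xi_x(z)\|^2\,d\mu\le Cnt^2\|x\|^2.
\end{equation}

\emph{The term with $P_z$.} Define $\Theta(z)$ on $E$ by $\la\Theta(z)e,e\ra=\chi(z)\|\nabla'_zKe_z\|^2$. This is a smooth function of $z$. By Lemma \ref{commute},
$$\nabla'_zKe_z=\nabla'_z(Ke)_z-\nabla'_zU_z\xi_e(z).$$
Lemma \ref{LP}(4) and \eqref{Uterm} therefore give
$$\la\cG\Theta(0)e,e\ra^{1/2}\le\|Ke\|+C_nt\|e\|\le(\tau(0)+C_nt)\|e\|.$$
The hypotheses of the present lemma survive a change of base point, with $\chi\circ\phi_{-z}$ and $\phi_z(O)$ in place of $\chi$ and $O$. Hence
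$$\la\cG\Theta(z)e,e\ra^{1/2}\le(\tau(z)+C_nt)\|e_z\|\qquad(z\in\DD).$$
Thus $\la\cG\Theta(z)e,e\ra\le C_nt^2\|e_z\|^2$ outside $O$. In $O$ the left side is harmonic and the right side is superharmonic, so the inequality holds there too. Lemma \ref{Carleson} now gives
\[\int\chi\,\|\nabla'_zKP_zx_z\|^2\,d\mu=\int\la\Theta\alpha,\alpha\ra\,d\mu\le C_nt^2\|x\|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $t>\sup\tau$. Take $x\in\cX$ and $y\in\cH'_0$ with $x\perp E$ and $y\perp E'$. By Lemma \ref{commute},
$$|\Lambda(z)|\le\big(\|(Kx)_z\|+\sqrt n\,t\|\xi_x(z)\|+t\|x_z\|\big)\,\|Q'_zy_z\|.$$
The first factor has bounded means over the circles $|z|=r$, by Lemma \ref{LP}(2) and the bound on $\xi_x$. The second tends to $0$ by Lemma \ref{LP}(3). Also $\Delta\Lambda\in L^1(\mu)$, by Lemmas \ref{Laplace}, \ref{LP}(4) and \ref{estimate} with $\chi=1$. So Lemma \ref{Green}(2) applies. With the polarized form of Lemma \ref{LP}(4), it gives
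$$\la Kx,y\ra=\Lambda(0)=2\la Kx,y\ra-\int B_z(x,y)\,d\mu,$$
that is,
\begin{equation}\label{repr}
\la Kx,y\ra=\int B_z(x,y)\,d\mu(z).
\end{equation}
By Lemma \ref{estimate}, $\|Q'KQx\|\le C_nt\|x\|$ for all $x\in\cX$. Now $K=KP+P'KQ+Q'KQ$, and the first two terms have norm at most $\tau(0)$. So $K$ extends to $\cH$ with $\|K\|\le C_nt$. The extension satisfies $K-WKV^*=R$. By \eqref{Abel} the $K_r$ are uniformly bounded, and so they converge weakly to $K$.

Next let $t>\limsup_{|z|\to1}\tau(z)$. Choose $O$ and $\chi$ as in Lemma \ref{estimate}, with $1-\chi$ compactly supported in $\DD$. Each $B_z$ is the form of a compact operator, because $P_z,P'_z$ have finite rank and $KD_z$, $K^*D'_z$ are Hilbert--Schmidt for every $z$. This operator depends continuously on $z$ in norm. Hence $\int(1-\chi)B_z\,d\mu$ is the form of a compact operator. By \eqref{repr} and Lemma \ref{estimate}, $\|K\|_e=\|Q'KQ\|_e\le C_nt$.
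\end{proof}

Compactness of $K$ does not force $\tau(z)\to0$, since unit vectors of $E_z$ need not tend weakly to zero. The following proposition corrects for this. From now on $\cH_0$ and $\cH_0'$ are not assumed dense.

\begin{prop}\label{essential}
In Theorem \ref{abstract}, assume also that $V^k\to0$ and $W^k\to0$ strongly. Let $t_e$ be the infimum of the $t>0$ for which there is $L$ such that
\begin{equation}\label{abstest}
\|Ke_z\|\le t\|e_z\|+L\sqrt{1-|z|^2}\,\|e\|\qquad(z\in\DD,\ e\in E),
\end{equation}
and the same holds for $K^*$ and $E'$. Then $t_e\le\|K\|_e\le C_nt_e$.
\end{prop}

\begin{proof}
We use the following observation twice. Let $V$ be a contraction with no unimodular eigenvalue, and suppose that
\begin{equation}\label{null}
\sqrt{1-|z_j|^2}\,\|e_j\|\big/\|k_{z_j}(V)e_j\|\to0.
\end{equation}
Then the unit vectors $x_j=k_{z_j}(V)e_j/\|k_{z_j}(V)e_j\|$ tend weakly to $0$. Indeed, \eqref{null} says that $(1-\bar z_jV)x_j\to0$. So every weak subsequential limit $x$ satisfies $(1-\bar\zeta V)x=0$ for some $|\zeta|\le1$, and $x=0$.

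Let $t>\|K\|_e$. If \eqref{abstest} fails for every $L=j$, at some $z_j$ and $e_j$, then \eqref{null} holds because $K$ is bounded. Then $x_j\to0$ weakly and $\|Kx_j\|>t$, which is impossible. The same applies to $K^*$. So $t_e\le\|K\|_e$.

For the other inequality put $\eta_k=\sum_l(\|V^ku_l\|^2+\|W^kv_l\|^2)$, which decreases to $0$. Choose a positive nonincreasing sequence $\varepsilon_k$ with
$$\sum_k\varepsilon_k=\infty,\qquad\sum_k\varepsilon_k(\varepsilon_k+\eta_k)<\infty.$$
To do so, split $\ZZ_+$ into consecutive blocks of increasing lengths $\ell_j\ge2^j$, $j\ge0$, so that $\eta_k\le2^{-j}$ on the $j$th block for $j\ge1$. Then let $\varepsilon_k=1/\ell_j$ on the $j$th block.

Take a Hilbert space with orthonormal basis $\beta_{k,l}$, where $k\ge0$ and $1\le l\le n$. On it define the contraction $V_1\beta_{k,l}=\sqrt{\varepsilon_{k+1}/\varepsilon_k}\,\beta_{k+1,l}$. Put
$$\tilde V=V\oplus V_1,\quad\tilde W=W\oplus V_1,\quad\tilde u_l=u_l\oplus\sqrt{\varepsilon_0}\,\beta_{0,l},\quad\tilde v_l=v_l\oplus\sqrt{\varepsilon_0}\,\beta_{0,l}.$$
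Neither $\tilde V$ nor $\tilde W$ has a unimodular eigenvalue. The Abel means for these data are
$$\sum_{k,l}r^{2k}\big(W^kv_l\oplus\sqrt{\varepsilon_k}\,\beta_{k,l}\big)\otimes\big(V^ku_l\oplus\sqrt{\varepsilon_k}\,\beta_{k,l}\big).$$
By the choice of $\varepsilon_k$, they converge weakly to an operator $\tilde K$ for which $\tilde K-(K\oplus0)$ is Hilbert--Schmidt.

Let $\tilde e=\sum c_l\tilde u_l$ and $e=\sum c_lu_l$, where $\sum|c_l|^2=1$. Then
$$\|\tilde e_z\|^2=\|e_z\|^2+(1-|z|^2)\sum_k\varepsilon_k|z|^{2k}.$$
So $\sqrt{1-|z|^2}/\|\tilde e_z\|\to0$ as $|z|\to1$, uniformly in $c$. By the observation, the compact operator $\tilde K-(K\oplus0)$ sends $\tilde e_z/\|\tilde e_z\|$ to vectors whose norms tend to $0$, uniformly in $c$. If $t>t_e$, then \eqref{abstest} gives $\|(K\oplus0)\tilde e_z\|\le(t+o(1))\|\tilde e_z\|$. The same holds for the adjoints. Theorem \ref{abstract}, applied to $\tilde K$, yields $\|K\|_e=\|\tilde K\|_e\le C_nt$.
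\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=1$, $V=W=S^*$, $u_1=H_g1$ and $v_1=H_f1$. Then $K_r$ is the Abel mean defined in the introduction, and
$$k_z(V)u_1=H_gk_z,\qquad k_z(W)v_1=H_fk_z.$$
We may assume $u_1,v_1\ne0$, since otherwise $K=0$.

Necessity: If $K$ is bounded, then \eqref{test} holds with $t=\|K\|$. Proposition \ref{essential} gives $t_e\le\|K\|_e$. So if $K$ is compact, then for every $t>0$ there is $L$ satisfying \eqref{etest}.

Sufficiency: Condition \eqref{test} says that $\tau\le t$, so $\|K\|\le Ct$ by Theorem \ref{abstract}. Next,
$$\sqrt{1-|z|^2}\,\|H_g1\|=\|(1-\bar zS^*)H_gk_z\|\le2\|H_gk_z\|,$$
and similarly for $f$. So \eqref{etest} implies \eqref{test} with a larger constant, and $K$ is bounded. Proposition \ref{essential} then gives $\|K\|_e\le Ct_e$.
\end{proof}

Since $(T_fH_g)^*=H_{g^*}T_{\bar f}$, Theorem \ref{mixed} also covers mixed products in the other order. Products of two Toeplitz operators reduce to Theorem \ref{main} as follows.

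\begin{cor}\label{Toep}
Let $f,g\in L^2$. The following are equivalent:
\begin{enumerate}
\item $T_fT_g$ is bounded.
\item $fg\in L^\infty$ and $H_{\bar f}^*H_g$ is bounded.
\item $fg\in L^\infty$ and the pair of symbols $(\bar f)^*,g^*$ satisfies \eqref{test} for some $t$.
\end{enumerate}
\end{cor}

\begin{proof}
For polynomials $p,q$ we have
$$\la T_gp,T_{\bar f}q\ra=\int fgp\bar q-\la H_gp,H_{\bar f}q\ra.$$
Replace $p,q$ by $w^mp,w^mq$. The integral is unchanged and the last term tends to $0$ as $m\to\infty$. Hence $\|fg\|_\infty\le\|T_fT_g\|$, and (1) is equivalent to (2). Theorem \ref{main} shows that (2) is equivalent to (3).
\end{proof}

\begin{rem}\label{Nazarov}
Nazarov \cite{Naz} constructed $u,v\in H^2$ with $\sup_z\|uk_z\|\,\|vk_z\|<\infty$ and $T_uT_{\bar v}$ unbounded. The first property forces $uv\in H^\infty$. So the Hankel product $H_{\bar u}^*H_{\bar v}$ is unbounded, although its symbols satisfy \eqref{A2}. Thus \eqref{test} cannot be replaced by \eqref{A2}.
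\end{rem}

\section{A Generalization}\label{general}

Theorem \ref{abstract} allows any $n$, so it applies to finite sums of Hankel products. No assumption is made on the individual summands, which may all be unbounded.

\begin{thm}\label{sums}
Let $f_1,\dots,f_n,g_1,\dots,g_n\in L^2$ and $K=\sum_{l=1}^nH_{f_l}H_{g_l}^*$, applied to vectors through the Abel means of the whole sum. Consider the inequalities
\begin{align*}
\|KH_gk_z\|&\le t\|H_gk_z\|+L\sqrt{1-|z|^2}\,\|H_g1\|,\\
\|K^*H_fk_z\|&\le t\|H_fk_z\|+L\sqrt{1-|z|^2}\,\|H_f1\|,
\end{align*}
for all $z\in\DD$, all $f$ in the span of the $f_l$, and all $g$ in the span of the $g_l$.
\begin{enumerate}
\item $K$ is bounded if and only if they hold with $L=0$ and some $t\ge0$. The least such $t$ satisfies $t\le\|K\|\le C_nt$.
\item $K$ is compact if and only if for every $t>0$ they hold with some $L$. For bounded $K$, the infimum $t_e$ of the $t>0$ that admit some $L$ satisfies $t_e\le\|K\|_e\le C_nt_e$.
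\end{enumerate}
\end{thm}

\begin{proof}
Take $V=W=S^*$, $u_l=H_{g_l}1$ and $v_l=H_{f_l}1$. Then $E_z$ and $E'_z$ consist of the vectors $H_gk_z$ and $H_fk_z$ in the statement.

Necessity: If $K$ is bounded, then $K-S^*KS=R$ by Proposition \ref{matrices}, and $K_r\to K$ weakly by \eqref{Abel}. So the inequalities hold with $t=\|K\|$ and $L=0$. Proposition \ref{essential} gives $t_e\le\|K\|_e$.

Sufficiency: Since $\sqrt{1-|z|^2}\,\|e\|\le2\|e_z\|$, the inequalities imply $\tau\le t+2L$. Theorem \ref{abstract} gives $\|K\|\le C_n(t+2L)$, and Proposition \ref{essential} gives $\|K\|_e\le C_nt_e$.
\end{proof}

Other choices of the contractions give embedding theorems. Let $\mathcal M$ be a Hilbert space of analytic functions on $\DD$, with reproducing kernels $\kappa_z$, on which the backward shift $h\mapsto(h-h(0))/w$ is a contraction. Every de Branges--Rovnyak space is of this kind. For model spaces, Carleson measures were characterized in \cite{LSSUW}.

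\begin{cor}
Let $\nu$ be a finite positive measure with compact support in $\DD$. The norm of the embedding $\mathcal M\to L^2(\nu)$ is comparable, with absolute constants, to the least $t\ge0$ such that, for all $z\in\DD$,
$$\|\kappa_z\|_{L^2(\nu)}\le t\|\kappa_z\|_{\mathcal M},\qquad\Big\|\int k_z(w)\,\kappa_w\,d\nu(w)\Big\|_{\mathcal M}\le t\|k_z\|_{L^2(\nu)}.$$
Hence a locally finite positive measure on $\DD$ is a Carleson measure for $\mathcal M$ if and only if its restrictions to the disks $|w|\le\rho<1$ satisfy these inequalities with $t$ independent of $\rho$.
\end{cor}

\begin{proof}
Let $V$ be the adjoint of the backward shift on $\mathcal M$, and let $W$ be multiplication by $w$ on $L^2(\nu)$. Take $n=1$, $u_1=\kappa_0$ and $v_1=1$. Then $\la h,V^k\kappa_0\ra$ is the $k$th Taylor coefficient of $h$. Consequently $K_rh(w)=h(r^2w)$ and $k_z(V)\kappa_0=\sqrt{1-|z|^2}\,\kappa_z$. So $K$ is the embedding, $K^*\varphi=\int\varphi(w)\kappa_w\,d\nu(w)$, and Theorem \ref{abstract} applies. The last assertion follows by monotone convergence.
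\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} S. Axler, S.-Y. A. Chang and D. Sarason, \emph{Products of Toeplitz operators}, Integral Equations Operator Theory \textbf{1} (1978), 285--309.

\bibitem{Bon} F. F. Bonsall, \emph{Boundedness of Hankel matrices}, J. London Math. Soc. (2) \textbf{29} (1984), 289--300.

\bibitem{Chu} C. Chu, \emph{Compact product of Hankel and Toeplitz operators}, arXiv:1403.2338.

\bibitem{CT} A. Culiuc and S. Treil, \emph{The Carleson embedding theorem with matrix weights}, arXiv:1508.01716.

\bibitem{FFK} C. Foias, A. E. Frazho and M. A. Kaashoek, \emph{Relaxation of metric constrained interpolation and a new lifting theorem}, Integral Equations Operator Theory \textbf{42} (2002), 253--310.

\bibitem{GLM} C. Gu, M. Li and P. Ma, \emph{Compactness of products of block Hankel and Toeplitz operators}, arXiv:2511.12542.

\bibitem{Lac} M. T. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. \textbf{163} (2014), 2821--2840.

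\bibitem{LSSU} M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem{LSSUW} M. T. Lacey, E. T. Sawyer, C.-Y. Shen, I. Uriarte-Tuero and B. D. Wick, \emph{Two weight inequalities for the Cauchy transform from $\mathbb R$ to $\mathbb C_+$}, arXiv:1310.4820.

\bibitem{LT} C. Liaw and S. Treil, \emph{Rank one perturbations and singular integral operators}, J. Funct. Anal. \textbf{257} (2009), 1947--1975.

\bibitem{LS} B. A. Lotto and D. Sarason, \emph{Multipliers of de Branges--Rovnyak spaces}, Indiana Univ. Math. J. \textbf{42} (1993), 907--920.

\bibitem{MS} B. Malman and D. Seco, \emph{Universal multipliers for sub-Hardy Hilbert spaces}, arXiv:2410.13438.

\bibitem{Naz} F. Nazarov, \emph{A counterexample to Sarason's conjecture}, manuscript, 1997.

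\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{Two weight inequalities for individual Haar multipliers and other well localized operators}, Math. Res. Lett. \textbf{15} (2008), 583--597.

\bibitem{Neh} Z. Nehari, \emph{On bounded bilinear forms}, Ann. of Math. (2) \textbf{65} (1957), 153--162.

\bibitem{Par} S. Parrott, \emph{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem}, J. Funct. Anal. \textbf{30} (1978), 311--328.

\bibitem{PTW} S. Petermichl, S. Treil and B. D. Wick, \emph{Carleson potentials and the reproducing kernel thesis for embedding theorems}, Illinois J. Math. \textbf{51} (2007), 1249--1263.

\bibitem{PRSW} S. Pott, M. C. Reguera, E. T. Sawyer and B. D. Wick, \emph{Composition of dyadic paraproducts}, arXiv:1308.5348.

\bibitem{Sar} D. Sarason, \emph{Products of Toeplitz operators}, in: Linear and Complex Analysis Problem Book 3, Part I, Lecture Notes in Math. \textbf{1573}, Springer, 1994, 318--319.

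\bibitem{TV} S. Treil and A. Volberg, \emph{A fixed point approach to Nehari's problem and its applications}, Oper. Theory Adv. Appl. \textbf{71} (1994), 165--186.

\bibitem{Vol} A. L. Volberg, \emph{Two remarks concerning the theorem of S. Axler, S.-Y. A. Chang and D. Sarason}, J. Operator Theory \textbf{7} (1982), 209--218.

\bibitem{Zh} D. Zheng, \emph{The distribution function inequality and products of Toeplitz operators and Hankel operators}, J. Funct. Anal. \textbf{138} (1996), 477--501.

\end{thebibliography}

\end{document}
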